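\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\capacity}{\operatorname{Cap}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A Single Test Function]{A Single Test Function for Lane--Emden Inequalities on Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inequality
\[
-\Delta u\ge\sigma u^q,\qquad q>1,\quad \sigma>0,
\]
on a locally finite weighted graph \((V,\mu)\).  Gu, Hao, Huang and Sun proved,
by decomposing the Green current into paths, that zero is its only nonnegative
solution when the balls of a complete path metric adapted to \(\nu=\sigma\mu\)
satisfy
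\[
\int_1^\infty\frac{r^{2q-1}}{\nu(B_r)^{q-1}}\,dr=\infty.
\]
We give a short elementary proof under the same hypotheses.  The inequality is
tested once, against a power of the positive part of a radial cutoff minus a
concave function of \(u\).  The proof uses no Green function, flow, capacity,
Hardy inequality, or iteration over scales.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A superlinear elliptic inequality can have a positive solution only if the
underlying space is large enough at infinity.  For Euclidean space this is a
condition on the dimension.  For a manifold or a graph, one looks for a
condition on the volumes of balls.

This note concerns the Lane--Emden inequality
\begin{equation}\label{eq:LE}
-\Delta u\ge\sigma u^q,\qquad q>1,
\end{equation}
on weighted graphs.  The sharp integral volume condition for nonexistence was
established by Gu, Hao, Huang and Sun \cite[Theorem~1.5]{GHHS}.  We show that
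their theorem follows from one summation by parts against an explicit test
function.

The classical approach to \eqref{eq:LE} is to multiply by a power of a cutoff
and absorb the resulting terms by Young's inequality; see Mitidieri and
Pohozaev \cite{MP01}.  On complete manifolds, Grigor'yan and Kondratiev
\cite{GK10} and Grigor'yan and Sun \cite{GS14} combined this with a second test
involving a negative power of \(u\).  For \(\sigma\equiv1\), the latter paper
proves nonexistence under the sharp bound
\[
\mu(B(o,r))\le Cr^{\frac{2q}{q-1}}(\log r)^{\frac1{q-1}}.
\]
Grigor'yan, Sun and Verbitsky \cite{GSV20} conjectured that divergence of
\(\int^\infty r^{2q-1}\mu(B(o,r))^{1-q}\,dr\) is enough, and Qin and Sun
\cite{QS} recently proved this.

On graphs there is no chain rule, and the values of \(u\) at adjacent vertices
need not be comparable.  Earlier test-function arguments required a lower bound
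on the transition probabilities \cite{GHS23} or a bound on the Laplacian of the
distance \cite{MPS}.  The integral criterion, conjectured for graphs in
\cite{GHS23}, was obtained in \cite{GHHS} by flow decomposition.  That method
has since been applied to the \(p\)-Laplacian \cite{GHHS-p}, to systems
\cite{GHHS-sys}, and to metric graphs \cite{LLS}.  Cheng \cite{Cheng} proved a
fractional analogue without flows, on manifolds and on graphs with the
combinatorial distance.

To state the theorem, let \((V,\mu)\) be an infinite, connected, locally finite
graph with symmetric weights \(\mu_{xy}\ge0\), positive exactly when
\(x\sim y\).  Put
\[
\mu(x)=\sum_{y\sim x}\mu_{xy},
\qquad
\Delta f(x)=\frac1{\mu(x)}\sum_{y\sim x}\mu_{xy}\bigl(f(y)-f(x)\bigr).
\]
Given \(\sigma:V\to(0,\infty)\), let \(\nu=\sigma\mu\), regarded as a measure
on \(V\).  A positive symmetric function \(\rho\) on the edges is
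\emph{\(\nu\)-adapted} if
\begin{equation}\label{eq:adapted}
\sum_{y\sim x}\mu_{xy}\rho(x,y)^2\le\nu(x),\qquad x\in V.
\end{equation}
The distance \(d_\rho(x,y)\) is the infimum of the \(\rho\)-lengths of the
paths from \(x\) to \(y\).  For a fixed vertex \(o\) we write
\(B_r=\{x\in V:d_\rho(o,x)\le r\}\).

\begin{theorem}[Gu--Hao--Huang--Sun]\label{thm:main}
Let \(q>1\) and \(\sigma>0\).  Suppose that \(\rho\) is \(\nu\)-adapted, that
\((V,d_\rho)\) is complete, and that
\begin{equation}\label{eq:divergence}
\int_1^\infty\frac{r^{2q-1}}{\nu(B_r)^{q-1}}\,dr=\infty
\end{equation}
for some \(o\in V\).  Then \(u\equiv0\) is the only nonnegative solution of
\eqref{eq:LE} on \(V\).
\end{theorem}

The case \(\sigma\equiv1\), \(\rho\equiv1\) is the conjecture of \cite{GHS23}.

\begin{corollary}[{\cite[Corollary~1.7]{GHHS}}]\label{cor:unweighted}
Let \(q>1\).  If the balls \(B(o,n)\) of the graph distance satisfy
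\[
\sum_{n=1}^\infty\frac{n^{2q-1}}{\mu(B(o,n))^{q-1}}=\infty,
\]
then \(u\equiv0\) is the only nonnegative solution of \(-\Delta u\ge u^q\) on
\(V\).
\end{corollary}

The proof shows, whether or not \eqref{eq:divergence} holds, that every
nonnegative solution satisfies
\begin{equation}\label{eq:mass}
\sum_{x\in B_R}u(x)^q\nu(x)
\le C_q\left(\int_{2R}^\infty\frac{r^{2q-1}}{\nu(B_r)^{q-1}}\,dr
\right)^{-\frac1{q-1}},
\qquad R>0.
\end{equation}
The manifold counterpart of this bound is in \cite[Section~3]{QS}.

The idea is easiest to describe in continuous notation.  Testing \eqref{eq:LE}
with a cutoff \(\eta\) produces \(\nabla u\cdot\nabla\eta\), which normally
calls for a separate estimate of \(\nabla u\).  If we subtract from \(\eta\) a
bounded increasing function of \(u\), the gradient of \(u\) disappears on
completing the square:
\[
\nabla u\cdot\nabla\bigl(\eta-\chi(u)\bigr)
=\nabla u\cdot\nabla\eta-\chi'(u)|\nabla u|^2
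\le\frac{|\nabla\eta|^2}{4\chi'(u)}.
\]
Our test function has the form \((\eta-\chi(u))_+^s\) with \(\chi\) concave.
On a graph, the tangent-line inequalities for \(\chi\) and for \(t_+^s\)
replace the chain rule.  Both have the right sign when the tangent is taken at
the endpoint where \(u\) is larger.  All coefficients are therefore evaluated
at one vertex, and neither long edges nor large ratios \(u(x)/u(y)\) need any
attention.

For comparison, the proof in \cite{GHHS} bounds the \(\ell^q\)-norm of a
Dirichlet Green function from both sides.  Its lower bound uses a random path
decomposition, a Hardy inequality along each path, an analysis of first exits
through short and long edges, and Thomson's principle.  The proof in
\cite{Cheng} also bounds a Green potential from both sides, with a Caccioppoli
inequality in place of flows.  The closest argument to ours is the manifold
proof of Qin and Sun \cite{QS}.  It tests with both
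\((u+\varepsilon)^{-t}\eta^s\) and \(\eta^s\), joins the two estimates by the
Cauchy--Schwarz and H\"older inequalities, and solves a nonlinear recursion for
the masses of balls with the help of an a priori mass bound.  Here the
subtraction makes a second test unnecessary, and a weighted average over the
scales replaces the recursion.

Several ingredients are borrowed.  The power of the cutoff and the absorption
step are those of \cite{MP01}.  Averages of dyadic cutoffs, with equal weights,
appear in \cite{GS14}.  Both \cite{QS} and \cite{Cheng} sum \(q\)-th powers
over essentially disjoint annuli.  Profiles of the form \(1-(1+t)^{-\beta}\)
are familiar from equations with measure data, where they multiply the cutoff;
see Kilpel\"ainen and Mal\'y \cite{KM94}.

Section~\ref{sec:prelim} recalls two standard facts, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:unweighted}.  Section~\ref{sec:capacity} is a complement,
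not needed for these results.  It shows that the same edge inequality recovers
the relative capacity estimate of \cite{GHHS} and its Liouville consequence.
The existence theory of \cite{GHHS} is not revisited.

\section{Preliminaries}\label{sec:prelim}

\subsection{Summation by parts}

For \(f:V\to\mathbb R\), write \(D_{xy}f=f(x)-f(y)\).  If \(f\) is finitely
supported and \(u:V\to\mathbb R\) is arbitrary, set
\[
\mathcal E(u,f)=\frac12\sum_{x,y\in V}\mu_{xy}\,D_{xy}u\,D_{xy}f.
\]
By local finiteness, only finitely many terms are nonzero.  The symmetry of the
weights gives
\begin{equation}\label{eq:parts}
\sum_{x\in V}(-\Delta u)(x)f(x)\mu(x)
=\mathcal E(u,f)
=\sum_{u(x)>u(y)}\mu_{xy}\,D_{xy}u\,D_{xy}f,
\end{equation}
where the last sum runs over ordered pairs \((x,y)\).

\subsection{Intrinsic metrics}

From now on, \(\rho\) is \(\nu\)-adapted, \((V,d_\rho)\) is complete, and
\(|x|=d_\rho(o,x)\).  Since \(|y|-|x|\le\rho(x,y)\) for \(x\sim y\), condition
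\eqref{eq:adapted} implies
\begin{equation}\label{eq:radial}
\sum_{y\sim x}\mu_{xy}\bigl(|y|-|x|\bigr)_+^2\le\nu(x),\qquad x\in V.
\end{equation}
Completeness enters only through the following part of the discrete
Hopf--Rinow theorem \cite{HKMW13}.  We recall the usual proof.

\begin{lemma}\label{lem:finite}
Every ball \(B_r\) is finite.
\end{lemma}

\begin{proof}
Otherwise infinitely many simple paths from \(o\) have \(\rho\)-length less
than \(r+1\).  K\"onig's lemma then gives an infinite simple path of finite
length.  Its vertices are distinct and form a Cauchy sequence.  This sequence
has no limit, because \(d_\rho(x,z)\ge\min_{y\sim x}\rho(x,y)>0\) whenever
\(z\ne x\).  This contradicts completeness.
\end{proof}

\subsection{Notation}

We write \(t_+=\max\{t,0\}\).  The positive constants \(C\), \(C_q\) and
\(c_q\) depend only on \(q\).

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

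Fix \(R>0\).  For \(k\in\mathbb Z\), put \(r_k=2^kR\) and
\[
\eta_k(x)=\min\Bigl\{1,\Bigl(2-\frac{|x|}{r_k}\Bigr)_+\Bigr\},
\qquad
\nu_k(x)=r_k^2\sum_{y\sim x}\mu_{xy}(D_{xy}\eta_k)_+^2.
\]

\begin{lemma}\label{lem:cutoff}
For every \(x\in V\) and every \(k\in\mathbb Z\),
\[
\sum_{j\in\mathbb Z}\nu_j(x)\le\nu(x),
\qquad
\nu_k(V)\le\nu(B_{2r_k}).
\]
\end{lemma}

\begin{proof}
The number \(r_j(D_{xy}\eta_j)_+\) is the length of
\(\{t\in[r_j,2r_j]:|x|\le t<|y|\}\).  These lengths add up to \((|y|-|x|)_+\),
so their squares add up to at most \((|y|-|x|)_+^2\).  Thus \eqref{eq:radial}
gives the first inequality.  The second follows because \(\eta_k\), and hence
\(\nu_k\), vanishes outside \(B_{2r_k}\).
\end{proof}

Let \(\theta=(q+1)/2\), so that \(1<\theta<q\), and define
\[
\chi(t)=\frac12\Bigl(1-(1+t)^{1-\theta}\Bigr),\qquad t\ge0.
\]
Then \(\chi\) is concave, \(0\le\chi\le\frac12\), and
\(4\chi'(t)=(q-1)(1+t)^{-\theta}\).

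\begin{lemma}\label{lem:edge}
Let \(u:V\to[0,\infty)\), \(\eta:V\to\mathbb R\) and \(a>0\), and set
\(w=\eta-\chi(u/a)\).  If \(u(x)>u(y)\), then
\[
D_{xy}u\,D_{xy}w
\le\frac a{q-1}\Bigl(1+\frac{u(x)}a\Bigr)^{\theta}(D_{xy}\eta)_+^2.
\]
\end{lemma}

\begin{proof}
Put \(\delta=D_{xy}u/a>0\), \(b=(D_{xy}\eta)_+\) and \(\kappa=\chi'(u(x)/a)\).
By concavity, \(D_{xy}w\le b-\kappa\delta\).  Hence
\(D_{xy}u\,D_{xy}w\le a(b\delta-\kappa\delta^2)\le ab^2/(4\kappa)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(u\ge0\) solve \eqref{eq:LE}, and fix an integer \(N\ge0\).  All sums over
\(k\) run from \(0\) to \(N\).  Set
\[
S_N=\sum_k\frac{r_k^{2q}}{\nu(B_{2r_k})^{q-1}},
\qquad
a_k=S_N^{-\frac1{q-1}}\frac{r_k^2}{\nu(B_{2r_k})},
\]
so that
\begin{equation}\label{eq:weights}
\sum_k r_k^2a_k^{q-1}=1,
\qquad
\sum_k a_k^q\,\nu(B_{2r_k})=S_N^{-\frac1{q-1}}.
\end{equation}
Define
\[
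w=\sum_k r_k^2a_k^{q-1}\Bigl(\eta_k-\chi\Bigl(\frac u{a_k}\Bigr)\Bigr),
\qquad
\varphi=w_+,
\qquad
s=\frac{2q}{q-1}.
\]
By \eqref{eq:weights}, the sum defining \(w\) is a convex combination.  Hence
\(0\le\varphi\le1\) on \(V\), \(\varphi\ge\frac12\) on \(B_R\), and
\(\varphi=0\) outside the finite set \(B_{2r_N}\).

We test \eqref{eq:LE} with \(\varphi^s\).  Using in turn \eqref{eq:parts}, the
convexity of \(t\mapsto t_+^s\), and Lemma~\ref{lem:edge} for each summand of
\(w\), we obtain
\begin{align}
I:=\sum_{x}u(x)^q\varphi(x)^s\nu(x)
&\le\sum_{u(x)>u(y)}\mu_{xy}\,D_{xy}u\,D_{xy}(\varphi^s)\nonumber\\
&\le s\sum_{u(x)>u(y)}\mu_{xy}\,\varphi(x)^{s-1}D_{xy}u\,D_{xy}w\nonumber\\
&\le\frac s{q-1}\sum_k a_k^q\sum_x
\varphi(x)^{s-1}\Bigl(1+\frac{u(x)}{a_k}\Bigr)^{\theta}\nu_k(x).
\label{eq:test}
\end{align}
For given \(k\) and \(x\), put \(t=\varphi(x)^{s/q}u(x)/a_k\).  Since
\(s-1=s\theta/q\), \(\varphi\le1\) and \(\theta<q\),
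\[
\frac s{q-1}\,\varphi(x)^{s-1}\Bigl(1+\frac{u(x)}{a_k}\Bigr)^{\theta}
\le\frac s{q-1}(1+t)^\theta
\le\frac12t^q+C.
\]
We insert this in \eqref{eq:test} and apply Lemma~\ref{lem:cutoff} and
\eqref{eq:weights}:
\[
I\le\sum_k\sum_x\Bigl(\frac12u(x)^q\varphi(x)^s+Ca_k^q\Bigr)\nu_k(x)
\le\frac12I+CS_N^{-\frac1{q-1}}.
\]
As \(I\) is finite and \(\varphi\ge\frac12\) on \(B_R\), it follows that
\[
\sum_{x\in B_R}u(x)^q\nu(x)\le2^sI\le2^{s+1}CS_N^{-\frac1{q-1}}.
\]
Finally, \(\nu(B_r)\ge\nu(B_{2r_k})\) for \(r\in[2r_k,4r_k]\), and therefore
\[
\int_{2R}^{4r_N}\frac{r^{2q-1}}{\nu(B_r)^{q-1}}\,dr\le4^{2q}S_N.
\]
Letting \(N\to\infty\) proves \eqref{eq:mass}.  Under \eqref{eq:divergence} the
right-hand side of \eqref{eq:mass} is zero for every \(R\).  Since \(\nu>0\),
we conclude that \(u\equiv0\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unweighted}]
For \(\sigma\equiv1\), the length \(\rho\equiv1\) is adapted and induces the
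graph distance, which is complete.  Since \(B_r=B(o,n)\) for \(n\le r<n+1\),
the integral in \eqref{eq:divergence} dominates the series.
\end{proof}

\begin{remark}
The proof of \eqref{eq:mass} uses only \eqref{eq:radial}, the finiteness of the
sets \(\{|x|\le r\}\), and \(\nu(o)>0\).  It therefore also gives the volume
criterion for potentials \(\sigma\ge0\) and forward distances stated in
\cite[Remark~6.18]{GHHS}.  In that case \eqref{eq:mass} yields \(u(o)=0\), and
a nonnegative superharmonic function with a zero vanishes identically.
\end{remark}

\begin{remark}
On a complete manifold, one replaces Lemma~\ref{lem:edge} by the completed
square in the introduction and takes \(d\nu_k=r_k^2|\nabla\eta_k|^2\,d\mu\).
For \(0\le u\in W^{1,2}_{\mathrm{loc}}\cap L^q_{\mathrm{loc}}\), the function
\(\varphi^s\) is bounded, compactly supported and in \(W^{1,2}\), so it is an
admissible test.  The same computation then proves \cite[Theorem~1.1]{QS}.
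\end{remark}

\section{Capacity estimates}\label{sec:capacity}

In \cite{GHHS}, the volume criterion is deduced from a lower bound for the
Green energy in terms of capacities.  We now derive that bound from
Lemmas~\ref{lem:cutoff} and~\ref{lem:edge}.

\subsection{Relative capacity}

Since \(V\) is infinite and connected, \(\mathcal E\) is an inner product on
the finite-dimensional space of functions supported in \(B_R\).  The Dirichlet
Green function \(g_R\) with pole \(o\) is the element of this space such that
\begin{equation}\label{eq:green}
\mathcal E(g_R,f)=f(o)\qquad\text{for all }f\text{ supported in }B_R.
\end{equation}
It is nonnegative by the maximum principle.  For \(0<r<R\), let
\[
\capacity_{B_R}(B_r)
=\min\bigl\{\mathcal E(h,h):h=1\text{ on }B_r,\ h=0\text{ outside }B_R\bigr\}.
\]
This quantity is positive, nondecreasing in \(r\), and nonincreasing in \(R\).

\begin{proposition}[{\cite[Proposition~6.8]{GHHS}}]\label{prop:capacity}
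For every \(R>0\),
\[
\sum_{x\in B_R}g_R(x)^q\nu(x)
\ge c_q\int_0^Rr\,\capacity_{B_R}(B_r)^{1-q}\,dr.
\]
\end{proposition}

\begin{proof}
Write \(g=g_R\) and fix \(k\le-2\).  Let \(h\) be the minimizer for
\(K_k:=\capacity_{B_R}(B_{2r_k})\), put \(a=1/(4K_k)\), and set
\[
f=\max\bigl\{0,\ 2h-g/a,\ \eta_k-\chi(g/a)\bigr\}.
\]
Then \(f\) is supported in \(B_R\) and \(f(o)\ge\frac12\).  We claim that,
whenever \(g(x)>g(y)\),
\begin{equation}\label{eq:cap-edge}
D_{xy}g\,D_{xy}f
\le a(D_{xy}h)^2
+\frac a{q-1}\Bigl(\frac{2g(x)}a\Bigr)^q(D_{xy}\eta_k)_+^2.
\end{equation}
Let \(v\) be the first of the three functions that attains the maximum at
\(x\).  Then \(D_{xy}f\le D_{xy}v\).  If \(v=0\), the claim is clear.  If
\(v=2h-g/a\), completing the square gives
\(D_{xy}g\,D_{xy}v\le a(D_{xy}h)^2\).  In the remaining case
\(\eta_k(x)>0\), so \(h(x)=1\) and \(2-g(x)/a<v(x)\le1\).  Thus \(g(x)>a\), and
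\eqref{eq:cap-edge} follows from Lemma~\ref{lem:edge}.

Summing \eqref{eq:cap-edge} with the weights \(\mu_{xy}\) and using
\eqref{eq:green}, we get
\[
\frac12\le\mathcal E(g,f)
\le\frac14+\frac{2^qa^{1-q}}{(q-1)r_k^2}\sum_xg(x)^q\nu_k(x).
\]
Consequently,
\[
\sum_xg(x)^q\nu_k(x)
\ge\frac{q-1}{8^q}\,r_k^2K_k^{1-q}
\ge\frac{q-1}{6\cdot8^q}\int_{2r_k}^{4r_k}r\,\capacity_{B_R}(B_r)^{1-q}\,dr.
\]
It remains to sum over \(k\le-2\) and apply Lemma~\ref{lem:cutoff}.
\end{proof}

\subsection{Capacity to infinity}

Let \(\capacity_V(B_r)=\lim_{R\to\infty}\capacity_{B_R}(B_r)\), and agree that
\(0^{1-q}=\infty\).  The upper bound on the Green energy needed below is
\cite[Lemma~4.2]{GHHS}.  We prove it by a Picone-type inequality, as is done
for metric graphs in \cite{LLS}.

\begin{corollary}[{\cite[Corollary~6.14]{GHHS}}]
If \(\int_1^\infty r\,\capacity_V(B_r)^{1-q}\,dr=\infty\), then \(u\equiv0\) is
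the only nonnegative solution of \eqref{eq:LE} on \(V\).
\end{corollary}

\begin{proof}
A nonzero solution \(u\ge0\) is superharmonic, hence positive.  Put
\(z=g_R/u\) and \(p=q/(q-1)\).  If \(z(x)>z(y)\), Cauchy's mean value theorem
gives \(\xi\in(z(y),z(x))\) with \(D_{xy}(z^q)=p\,\xi\,D_{xy}(z^{q-1})\).
Moreover, \(\xi\,D_{xy}u\le D_{xy}(zu)=D_{xy}g_R\).  Testing \eqref{eq:LE} with
\(z^q\) therefore yields
\[
z(o)^qu(o)^q\nu(o)
\le\sum_xg_R(x)^q\nu(x)
\le\mathcal E(u,z^q)
\le p\,\mathcal E(g_R,z^{q-1})
=p\,z(o)^{q-1}.
\]
Hence \(z(o)\le p/(u(o)^q\nu(o))\), and \(\sum_xg_R(x)^q\nu(x)\) is bounded
independently of \(R\).  Proposition~\ref{prop:capacity} and monotone
convergence now give \(\int_0^\infty r\,\capacity_V(B_r)^{1-q}\,dr<\infty\), a
contradiction.
\end{proof}

\end{document}
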